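\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Reverse Riesz Inequality with Infinitely Many Ends]{Reverse Riesz Inequality on Manifolds with Infinitely Many Ends and Necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reverse Riesz inequality $\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p$ is known to hold for all $1<p<\infty$ on finite connected sums of products $\R^{n_i}\times\mathcal M_i$, $n_i\ge2$. We allow infinitely many pieces and infinitely many necks, connected in an arbitrary pattern. For pieces of bounded geometry we give a necessary and sufficient condition for the inequality to hold for every pattern. If the pieces satisfy volume doubling and the $L^1$ Poincar\'e inequality, the exact range is $(1,p_F)\cup[2,\infty)$, where $p_F$ is a Brownian codimension of the set of necks.

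For product pieces with $O(r^{n_i-2})$ necks in balls of radius $r$, we obtain all $1<p<\infty$ and the weak type $(1,1)$ endpoint, uniformly in the number of ends. This growth rate is optimal, already for two copies of $\R^n$. We also determine the range of $p\in(1,\infty)$ for each individual gluing of infinitely many products with one neck each, the case $n_i=1$ included.
\end{abstract}

\subjclass[2020]{42B20, 58J35, 58J65}
\keywords{Reverse Riesz inequality, manifolds with ends, Hardy inequality, exit time}

\maketitle
\tableofcontents

\section{Introduction}

Strichartz \cite{St} asked how much of the Euclidean theory of Riesz transforms survives on complete Riemannian manifolds. Connected sums have become a standard testing ground for this question. On the simplest of them the Riesz transform is unbounded for large $p$, while the reverse inequality holds for every $p$. This note determines how far the second phenomenon extends when the gluing is no longer confined to a compact set.

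Our manifolds are complete and of dimension $N\ge2$. They may have countably many components, all non-compact and at infinite distance from each other. We write $\mu$ for the Riemannian measure and $\Delta\ge0$ for the Laplace--Beltrami operator. The reverse Riesz inequality on $M$ is
\begin{equation}\tag{$\mathrm{RR}_p$}\label{RR}
\|\Delta^{1/2}f\|_{(p)}\le C\|\nabla f\|_p\qquad\forall f\in C_c^\infty(M).
\end{equation}
Here $\|\cdot\|_{(p)}$ is the $L^p$ norm if $p>1$ and the $L^{1,\infty}$ quasi-norm if $p=1$.

We begin with two general results. Chen, Jiang, Li and Li \cite[Corollary 1.2]{CJLL} proved that $\nabla\Delta^{-1/2}$ is bounded on $L^q$, $1<q\le2$, on every complete manifold, with a bound depending only on $q$. By duality \cite[Proposition 2.1]{CD}, \eqref{RR} always holds for $2\le p<\infty$, so the problem concerns $p<2$. In that range, suppose that all balls $B=B(x,r)$ satisfy
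\begin{gather}
\mu(B(x,2r))\le C\mu(B(x,r)),\tag{D}\label{D}\\
\int_B|f-f_B|\,d\mu\le Cr\int_B|\nabla f|\,d\mu\qquad\forall f\in C^\infty(B),\tag{$\mathrm P_1$}\label{P}
\end{gather}
where $f_B=\fint_Bf$ is the mean. Auscher and Coulhon \cite[Theorem 0.7 and Section 1.2]{AC} proved that \eqref{RR} then holds for $1\le p<2$. Their constant depends only on $p$ and on the constants in \eqref{D} and \eqref{P}.

These hypotheses generally fail on
\begin{equation}\label{sum}
(\R^{n_1}\times\mathcal M_1)\#\cdots\#(\R^{n_l}\times\mathcal M_l),
\end{equation}
where the $\mathcal M_i$ are compact and connected. If $l\ge2$ and all $n_i\ge3$, the Riesz transform on \eqref{sum} is bounded exactly for $1<p<\min n_i$ \cite{CCH,HS}. Nevertheless He \cite[Theorems 1.2 and 1.3]{H1} proved \eqref{RR} for all $1<p<\infty$, in this case and also when $l=2$ and $n_1=2<n_2$. Doubling manifolds with finitely many ends are treated in \cite{DR,H2}. More recently, He \cite[Theorem 1.1]{H3} showed that for $1<p<\nu$ the inequality passes to finite connected sums of manifolds with a lower Ricci bound and a Sobolev or Nash inequality of dimension $\nu\ge2$. In these works the pieces meet in a compact set.

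We work with the following larger class. Say that a manifold has \emph{bounded geometry}, with constant $\Lambda\ge10$, if each of its points is $\kappa(0)$ for a smooth chart $\kappa$, defined on the unit ball of $\R^N$, in which the metric lies between $\Lambda^{-2}$ and $\Lambda^2$ times the Euclidean one. Let $X$ be such a manifold; its components are the \emph{pieces}. Let $S\subset X$ be a non-empty set whose points are at mutual distance at least $10$, and put
\[
F=\bigcup_{s\in S}\overline B(s,1),\qquad \Omega=X\setminus F,\qquad A_s=\{x:1<d(s,x)<4\}.
\]
We call the balls $\overline B(s,1)$ \emph{holes} and the sets $A_s$ \emph{collars}.

\begin{definition}
A manifold $M$ is a \emph{gluing of $(X,F)$}, with constant $\Lambda$, if it has bounded geometry with constant $\Lambda$ and contains a closed set $K$ such that:
\begin{enumerate}
\item $M\setminus K$ is isometric, as a Riemannian manifold, to a finite or countable disjoint union of copies of $\Omega$;
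\item each collar has diameter at most $\Lambda$ in $M$;
\item each point of $K$ is within distance $\Lambda$ of some collar.
\end{enumerate}
\end{definition}

Nothing is assumed about which holes are connected to which. For example, $K$ may be a thickening of any graph of bounded degree, with an end attached at each vertex. After rescaling, \eqref{sum} is a gluing with one hole in each piece. Also $X$ is a gluing of $(X,F)$.

Let $(\xi_t)$ be the Brownian motion on $X$ with generator $-\Delta$, and let $\tau=\inf\{t\ge0:\xi_t\in F\}$. The relevant condition on the holes is the Hardy inequality
\begin{equation}\tag{$\mathrm H_p$}\label{H}
\int_X|u|^pW\,d\mu\le C\int_X|\nabla u|^p\,d\mu\quad\forall u\in C_c^\infty(X),\qquad W(x)=\EE_x(1+\tau)^{-p/2}.
\end{equation}
Our main results are as follows.

\begin{theorem}\label{main}
Let $X$ have bounded geometry and let $1<p<2$. The following are equivalent.
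\begin{enumerate}
\item[(i)] Every gluing of $(X,F)$ satisfies \eqref{RR}.
\item[(ii)] $X$ satisfies \eqref{RR} and \eqref{H}.
\end{enumerate}
The implication \textup{(ii)}$\Rightarrow$\textup{(i)} also holds for $p=1$, and the constant in \textup{(i)} depends only on $p$, $N$, $\Lambda$ and the constants in \textup{(ii)}. Moreover, there is one gluing $M_*$, independent of $p$ and connected if $X$ is, on which \eqref{RR} fails for every $p\in(1,2)$ for which \textup{(ii)} fails.
\end{theorem}

Under \eqref{D} and \eqref{P} the criterion reduces to a single number. Put $h_t(x)=\PP_x(\tau\le t)$, and let $p_F$ be the supremum of the $\gamma\in[0,2]$ for which there is $C$ with
\begin{equation}\label{codim}
\fint_{B(x,r)}h_{\rho^2}\,d\mu\le C\Big(\frac\rho r\Big)^\gamma\qquad\forall x\in X,\quad 1\le\rho\le r.
\end{equation}
This is the definition of the lower Assouad codimension, with $h_{\rho^2}$ in place of the indicator of the $\rho$-neighbourhood of $F$.

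\begin{theorem}\label{threshold}
Let $X$ have bounded geometry and satisfy \eqref{D} and \eqref{P}. For $1<p<\infty$, every gluing of $(X,F)$ satisfies \eqref{RR} if and only if
\[
p<p_F\quad\text{or}\quad p\ge2.
\]
If $p_F>1$, every gluing also satisfies $(\mathrm{RR}_1)$.
\end{theorem}

\begin{corollary}\label{products}
\begin{enumerate}
\item[(i)] Let the pieces, finite or infinite in number, be taken from a finite list of products $\R^{n_i}\times\mathcal M_i$ with $n_i\ge2$. Suppose that
\begin{equation}\label{count}
\#\big(S\cap B(x,r)\big)\le Cr^{n_i-2}
\end{equation}
for all $r\ge1$ and all $x$ in pieces of type $i$. Then every gluing satisfies \eqref{RR} for all $1\le p<\infty$. The constant depends only on $p$, $\Lambda$, $C$ and the list.
\item[(ii)] If $X=\R^n\times\mathcal M$ and $\#(S\cap B(s,r))\simeq r^d$ for $s\in S$ and $r\ge1$, then $p_F=\min(2,n-d)$.
\item[(iii)] Let $n\ge3$, and let $\omega\ge1$ be any function increasing to infinity. There is $S\subset\R^n$ with $\#(S\cap B(x,r))\le C\omega(r)r^{n-2}$ for $r\ge1$ such that, on two copies of $\R^n$ joined by a neck at each point of $S$, \eqref{RR} fails for every $1<p<2$.
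\end{enumerate}
\end{corollary}

One hole in each piece always satisfies \eqref{count}. Thus (i) contains both theorems of \cite{H1} quoted above, and adds the endpoint $p=1$, infinitely many ends, and infinitely many necks in each piece with $n_i\ge3$.

For pieces with $n_i=1$, part (ii) with $d=0$ shows that the pattern matters. With one hole in each piece we can decide every pattern. Make $S$ into a graph by joining $s\ne s'$ when $d_M(A_s,A_{s'})\le2\Lambda+4$. Let $S_1$ be the set of $s$ lying in pieces with $n_i=1$, and let $\partial Y$ be the set of edges with exactly one endpoint in $Y$.

\begin{theorem}\label{cyl}
Let $M$ be a connected gluing of infinitely many pieces from a finite list of products $\R^{n_i}\times\mathcal M_i$, $n_i\ge1$, with exactly one hole in each piece (copies being counted as separate pieces). If
\begin{equation}\label{cheeger}
\#Y\le C\,\#\partial Y\qquad\text{for all finite }Y\subset S_1,
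\end{equation}
then \eqref{RR} holds on $M$ for all $1<p<\infty$. Otherwise it fails for every $1<p<2$.
\end{theorem}

In place of a parametrix we use an estimate along Brownian paths, which needs no large-time information on the glued manifold. Two ideas come from earlier work. Cutting off near the junction at the price of a Hardy inequality is used in \cite{DR,H1}. Comparing two square roots modulo a Hardy term is the scheme of \cite{KVZ,FM}.

\section{Exit Times and the Square Root}

This section collects the tools. From now on $1\le p<2$, functions are real, and $A\lesssim B$ means $A\le CB$. We write $P_t=e^{-t\Delta}$ and $p_t$ for its kernel, and we often omit $d\mu$.

On a manifold of bounded geometry, small balls satisfy \eqref{D} and \eqref{P} uniformly. We use the following standard consequences; see \cite{G,SC}.
\begin{enumerate}
\item[(B1)] Balls of a fixed radius have volume $\simeq1$, and $\mu(B(x,R))\le Ce^{CR}$. If $A\subset B(x,R)$ and $\mu(A)\ge c$, then for $1\le q\le2$
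\[
\|f-f_A\|_{L^q(B(x,R))}\le C_{R,c}\|\nabla f\|_{L^q(B(x,R+1))}.
\]
\item[(B2)] Brownian motion does not explode, and it leaves $B(\xi_0,r)$ before time $t$ with probability at most $C_rt$. Moreover $p_t(x,y)\lesssim(1+t^{-N/2})e^{-d(x,y)^2/Ct}$, and $p_t(x,y)\ge c_R$ if $\frac12\le t\le1$ and $d(x,y)\le R$.
\end{enumerate}
Chaining unit balls and using (B1), one bounds $\iint_{d(x,y)\le R}|f(x)-f(y)|^p$ by $Ce^{CR}\|\nabla f\|_p^p$. Hence, by (B2),
\begin{equation}\label{jump}
\iint|f(x)-f(y)|^pp_t(x,y)\le C_t\|\nabla f\|_p^p.
\end{equation}

For an open set $U$, let $\tau_U$ be the exit time. Let $\Delta_U$, $P^U_t$ and $p^U_t$ be the Dirichlet Laplacian, its semigroup and its heat kernel. Functions on $U$ are extended by zero. Put
\[
V_U(x)=\EE_x\tau_U^{-p/2},\qquad W_U(x)=\EE_x(1+\tau_U)^{-p/2}.
\]
On $U$ these objects depend only on the Riemannian manifold $U$, and not on the ambient one. We shall use the identities
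\begin{gather}
\Delta_U^{1/2}f=\frac1{2\sqrt\pi}\int_0^\infty(f-P_t^Uf)\frac{dt}{t^{3/2}},\label{root}\\
\langle v-P_t^Uv,v\rangle=\int_Uv(x)^2\,\PP_x(\tau_U\le t)+\frac12\iint(v(x)-v(y))^2p_t^U(x,y),\label{form}
\end{gather}
for $f\in C_c^\infty(U)$ and $v\in L^2(U)$. The integral in \eqref{root} converges absolutely in every $L^q$. Finally, the measure $\PP_\mu=\int\PP_x\,d\mu(x)$ on paths is invariant under time shifts.

\begin{lemma}\label{compare}
Let $M$ have bounded geometry, let $U\subset M$ be open and let $f\in C_c^\infty(U)$. Then
\[
\|\Delta_M^{1/2}f-\Delta_U^{1/2}f\|_p\le C_p\|V_U^{1/p}f\|_p.
\]
Consequently, if $U$ is also an open subset of a second such manifold $M'$, then
\begin{equation}\label{transplant}
\|\Delta_M^{1/2}f\|_{(p)}\le C_p\big(\|\Delta_{M'}^{1/2}f\|_{(p)}+\|V_U^{1/p}f\|_p\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in L^{p'}(M)$, and put $g^*=\sup_{T>0}T^{-1}\int_0^T|g(\xi_t)|\,dt$. The maximal ergodic theorem \cite[Section VIII.7]{DS} gives $\|g^*\|_{L^{p'}(\PP_\mu)}\le C_p\|g\|_{p'}$. By symmetry,
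\[
\langle P_tf-P_t^Uf,g\rangle=\int f(x)\,\EE_x[g(\xi_t);\tau_U\le t].
\]
Along each path, Fubini's theorem gives
\[
\int_{\tau_U}^\infty|g(\xi_t)|\frac{dt}{t^{3/2}}\le\frac32\int_{\tau_U}^\infty\int_0^T|g(\xi_t)|\,dt\,\frac{dT}{T^{5/2}}\le3\tau_U^{-1/2}g^*.
\]
So \eqref{root} yields
\[
|\langle\Delta_M^{1/2}f-\Delta_U^{1/2}f,g\rangle|\le\int|f(\xi_0)|\,\tau_U^{-1/2}g^*\,d\PP_\mu,
\]
and H\"older's inequality for $\PP_\mu$ proves the first claim. Applying it in $M$ and in $M'$ gives \eqref{transplant}.
\end{proof}

The next lemma bounds the same weighted norm by the Dirichlet square root. Its $L^1$ step is a positivity argument of the kind used for Schr\"odinger operators in \cite{AB,Dz}. Its $L^2$ step is Maz'ya's truncation \cite{Ma}; a related Hardy inequality involving exit times appears in \cite{CXYYZ}.

\begin{lemma}\label{hardy}
In the same setting, if $1<p<2$, then $\|V_U^{1/p}f\|_p\le C_p\|\Delta_U^{1/2}f\|_p$.
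\end{lemma}

\begin{proof}
Let $L=\Delta_U+\varepsilon$ with $\varepsilon>0$. For a function $\psi$ on $U$ put $u=L^{-1/2}\psi$, and define $\mathcal T\psi=\tau_U^{-1/2}u(\xi_0)$ on paths starting in $U$.

Let $0\le\psi\in L^1\cap L^2$. Then $u\ge0$ and
\[
\int_Uu\,(1-e^{-r\sqrt L}1)=\int_U\int_0^re^{-\rho\sqrt L}\psi\,d\rho\le r\|\psi\|_1.
\]
By subordination,
\[
1-e^{-r\sqrt L}1(x)\ge\frac r{2\sqrt\pi}\int_0^\infty e^{-r^2/4t}\,\PP_x(\tau_U\le t)\frac{dt}{t^{3/2}}.
\]
Dividing by $r$ and letting $r\to0$ gives $\|\mathcal T\psi\|_{L^1(\PP_\mu)}\le\sqrt\pi\|\psi\|_1$. By positivity this extends to all $\psi\in L^1$.

Now let $\psi\in L^2$, so that $u\in H^1_0(U)$ and $\|\nabla u\|_2\le\|\psi\|_2$. Put $v_k=\min((|u|-2^k)_+,2^k)$ for $k\in\mathbb Z$. By \eqref{form}, $\int v_k^2\,\PP_x(\tau_U\le t)\le t\|\nabla v_k\|_2^2$. On $\{2^{k+1}\le|u|<2^{k+2}\}$ we have $v_k=2^k$. Therefore
\begin{align*}
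\PP_\mu(|\mathcal T\psi|>\lambda)&\le\sum_k4^{-k}\int v_k^2\,\PP_x(\tau_U\le4^{k+2}\lambda^{-2})\\
&\le\frac{16}{\lambda^2}\sum_k\|\nabla v_k\|_2^2\le\frac{16}{\lambda^2}\|\psi\|_2^2.
\end{align*}
By the Marcinkiewicz theorem, $\mathcal T$ is bounded on $L^p$ uniformly in $\varepsilon$. Take $\psi=L^{1/2}f$. Since $\|L^{1/2}f-\Delta_U^{1/2}f\|_p\le\sqrt\varepsilon\|f\|_p$ by \eqref{root}, we may let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{local}
On a manifold of bounded geometry, $\|\Delta^{1/2}f\|_{(p)}\lesssim\|\nabla f\|_p+\|f\|_p$ for all $f\in C_c^\infty$.
\end{lemma}

\begin{proof}
Let $r=1/(10\Lambda)$ and let $(x_j)$ be a maximal $r$-separated set. Take a partition of unity $(\theta_j)$ subordinate to the balls $B(x_j,2r)$, with bounded gradients. Each $U_j=B(x_j,4r)$ is isometric to an open subset of $(\R^N,g_j)$, where $g_j$ is a smooth metric uniformly equivalent to the flat one. By \cite{AC}, the disjoint union $M'$ of these spaces satisfies \eqref{RR}.

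Split the $U_j$ into boundedly many families of disjoint sets. If $U$ is the union of one family, then $V_U\lesssim1$ on the supports of the corresponding $\theta_j$, by (B2). Apply \eqref{transplant} to $\sum\theta_jf$, summed over this family, and add the results.
\end{proof}

\begin{lemma}\label{nested}
Let $U\subset D$ be open sets with $\PP_y(\tau_D\le1)\ge c>0$ for all $y\in\partial U$. Then $W_U\lesssim W_D$ on $U$. Moreover, $V_\Omega\lesssim W$ on $\{d(\cdot,F)>1\}$.
\end{lemma}

\begin{proof}
By the strong Markov property, on $\{\tau_U<\infty\}$ we have $1+\tau_D\le2(1+\tau_U)$ with conditional probability at least $c$. This proves the first claim.

By (B2), it applies to $U=\{d(\cdot,F)>1\}$ and $D=\Omega$. Write $\tau=\tau_U+\tau'$, so that $\tau\ge(1+\tau_U)\min(1,\tau')$. By (B2), the conditional expectation of $\min(1,\tau')^{-p/2}$ is bounded. Thus $V_\Omega\lesssim W_U\lesssim W$ on $U$.
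\end{proof}

\section{Proof of the Main Result: Cutting at the Necks}\label{sec3}

Here we prove the implication (ii)$\Rightarrow$(i) of Theorem~\ref{main}. The idea is to split $f$ into a part near $K$, handled by Lemma~\ref{local}, and a part on $\Omega$, which \eqref{transplant} carries back to $X$. Neither step sees the pattern of the gluing.

Replacing $X$ by a union of copies of itself changes none of the constants, so we assume $M\setminus K=\Omega$. For $x\in\Omega$ we have $d_M(x,K)=d_X(x,F)$, because both equal the infimum of the lengths of curves from $x$ that leave every compact subset of $\Omega$.

Choose $\chi_s\in C_c^\infty(B(s,3))$ with $0\le\chi_s\le1$, $|\nabla\chi_s|\le2$ and $\chi_s=1$ on $B(s,2)$. Put $\chi=\sum_s\chi_s$. Setting $\chi=1$ on $K$, we also regard $\chi$ as a smooth function on $M$. For $f\in C_c^\infty(M)$ define
\[
a_s=f_{A_s},\qquad f^\sharp=(1-\chi)f+\sum_sa_s\chi_s\quad\text{on }X.
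\]

\begin{lemma}\label{sharp}
We have $f^\sharp\in C_c^\infty(X)$, and
\[
\|\nabla f^\sharp\|_p\lesssim\|\nabla f\|_p,\qquad\|f\|_{L^p(\supp\chi)}\lesssim\|\nabla f\|_p+\|a\|_{\ell^p(S)}.
\]
\end{lemma}

\begin{proof}
The collars are disjoint. Since the pieces are non-compact, each collar contains a unit ball, so $\mu(A_s)\simeq1$. Let $B_s$ be a ball of $M$ of radius $2\Lambda+1$ centred in $A_s$. These balls cover $\supp\chi$. By (B1), the balls $2B_s$ have bounded overlap and only finitely many meet a given compact set. In particular $f^\sharp\in C_c^\infty(X)$. Again by (B1),
\[
\sum_s\int_{B_s}|f-a_s|^p\lesssim\|\nabla f\|_p^p.
\]
Both estimates follow, since $\nabla f^\sharp=(1-\chi)\nabla f-\sum_s(f-a_s)\nabla\chi_s$.
\end{proof}

\begin{lemma}\label{cut}
Suppose that $X$ satisfies \eqref{RR}, and that \eqref{H} holds for $u\in C_c^\infty(\Omega)$. Then
\[
\|\Delta_M^{1/2}f\|_{(p)}\lesssim\|\nabla f\|_p+\|a\|_{\ell^p(S)}\qquad\forall f\in C_c^\infty(M).
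\]
\end{lemma}

\begin{proof}
Put $f_0=\chi f$ and $f_1=(1-\chi)f\in C_c^\infty(\Omega)$. By Lemma~\ref{sharp}, the right-hand side controls $\|f_0\|_p$, $\|\nabla f_0\|_p$ and $\|\nabla f_1\|_p$. Lemma~\ref{local} takes care of $f_0$. Since $f_1=0$ where $d(\cdot,F)\le1$, \eqref{transplant} and Lemma~\ref{nested} give
\[
\|\Delta_M^{1/2}f_1\|_{(p)}\lesssim\|\Delta_X^{1/2}f_1\|_{(p)}+\|W^{1/p}f_1\|_p\lesssim\|\nabla f_1\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(ii)}$\Rightarrow$\textup{(i)}]
On $\overline B(s,1)$ we have $W=1$ and $f^\sharp=a_s$. By \eqref{H} and Lemma~\ref{sharp},
\begin{equation}\label{trace}
\sum_s|a_s|^p\lesssim\int_X|f^\sharp|^pW\lesssim\|\nabla f^\sharp\|_p^p\lesssim\|\nabla f\|_p^p.
\end{equation}
Lemma~\ref{cut} now gives \eqref{RR} on $M$. The argument is valid for $1\le p<2$, with the stated dependence of the constant.
\end{proof}

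\section{Reverse Riesz on a Tree of Manifolds}\label{sec4}

We now construct $M_*$ and show that, for $1<p<2$, \eqref{RR} on $M_*$ implies (ii). This will complete the proof of Theorem~\ref{main}.

Let $G$ be the tree formed by a ray $o_1,o_2,\dots$ together with binary trees $\Gamma_j$ of depth $j$, the root of $\Gamma_j$ being joined to $o_j$. Its degrees are at most $3$. For $s\in S$ let $Q_s\subset B(s,1/2)$ be the image of $\{|y|<1/(2\Lambda)\}$ under a chart centred at $s$. Fix four disjoint closed balls inside this Euclidean ball.

Take a copy $X_v$ of $X$ for each vertex $v$. For each edge $vw$ and each $s$, remove one of the four balls from the copies of $Q_s$ in $X_v$ and $X_w$, and insert a cylinder $\mathbb S^{N-1}\times[0,1]$. Different edges use different balls. In each $X_{o_j}$, for each $s$, remove one more ball and attach a cylinder whose other end is left free. Inside the sets $Q_s$, interpolate the metric with a fixed smooth model metric near the seams.

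Let $D$ be the interior of the resulting manifold with boundary, and let $M_*$ be its double across the free ends. Then $M_*$ is a gluing of $(X,F)$, with a constant depending only on $N$ and $\Lambda$. It is connected if $X$ is.

\begin{proof}[End of the proof of Theorem~\ref{main}]
Assume \eqref{RR} on $M_*$. On functions that are odd under the reflection, $\Delta_{M_*}$ acts as $\Delta_D$. So Lemma~\ref{hardy} gives
\begin{equation}\label{HD}
\int_D|f|^pW_D\le\int_D|f|^pV_D\lesssim\|\nabla f\|_p^p\qquad\forall f\in C_c^\infty(D).
\end{equation}
By (B2), $\PP_y(\tau_D\le1)\ge\PP_y(\xi_1\notin D)\gtrsim1$ for $y$ within bounded distance of $\partial D$. This will verify the hypothesis of Lemma~\ref{nested} in Steps 1 and 2.

\textbf{Step 1.} Let $U$ be the copy of $\Omega$ in $X_{o_1}$. Then $W=W_U\lesssim W_D$ on $U$. By \eqref{HD}, \eqref{H} holds for $u\in C_c^\infty(\Omega)$.

\textbf{Step 2.} Let $u\in C_c^\infty(X)$ be equal to a constant $a_s$ on each $B(s,2)$. We claim that
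\begin{equation}\label{claim}
\sum_s|a_s|^p\lesssim\|\nabla u\|_p^p.
\end{equation}
Fix $j$ and let $m=2^{j+1}-1$ be the number of vertices of $\Gamma_j$. Implicit constants in this step do not depend on $j$. Let $U\subset D$ be the open set made of the sheets $X_v$, $v\in\Gamma_j$, the cylinders between them, and the first halves of the cylinders leading from the root of $\Gamma_j$ to $o_j$. Let $J_s\subset U$ consist of the perforated copies of $Q_s$ and the cylinders attached to them, and put $J=\bigcup_sJ_s$.

Define $\hat u$ on $U$ to be $u$ on each sheet and $a_s$ on $J_s$. Cutting it off in the second halves of the cylinders leading to $o_j$, we obtain $f\in C_c^\infty(D)$ with $f=\hat u$ on $U$ and $\|\nabla f\|_p^p\lesssim m\|\nabla u\|_p^p+\sum|a_s|^p$. For $t\ge1$ we have $t^{-p/2}\PP_x(\tau_U\le t)\lesssim W_U(x)\lesssim W_D(x)$ on $U$. Hence \eqref{HD} gives
\begin{equation}\label{up}
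\int_U|\hat u|^p\,\PP_x(\tau_U\le t)\lesssim t^{p/2}\Big(m\|\nabla u\|_p^p+\sum_s|a_s|^p\Big).
\end{equation}

We next bound the left side from below. The set $J_s$ is a union of $m$ cells, each uniformly bi-Lipschitz to one of finitely many models. Every cell is joined to a cross-section lying in $\partial U$ by a chain of at most $j+1$ cells. The Poincar\'e inequality on adjacent cells and the Cauchy--Schwarz inequality give $\int_{\rm cell}g^2\lesssim j\int_{J_s}|\nabla g|^2$ for $g\in H_0^1(U)$. So, with $t=C_0mj$ and $C_0$ large,
\[
\int_Jg^2\le t\|\nabla g\|_2^2\qquad\forall g\in H_0^1(U).
\]
Take $v=|\hat u|^{p/2}$ and $g=(1+t\Delta_U)^{-1}v$. Since $z/(1+z)\le1-e^{-z}$ for $z\ge0$,
\[
\frac12\int_Jv^2\le\|v-g\|_2^2+t\|\nabla g\|_2^2=\langle t\Delta_U(1+t\Delta_U)^{-1}v,v\rangle\le\langle v-P_t^Uv,v\rangle.
\]
The left side is $\simeq m\sum|a_s|^p$. Expand the right side by \eqref{form}. Its first term is estimated in \eqref{up}. For the second, note that $(v(x)-v(y))^2\le|\hat u(x)-\hat u(y)|^p$. Also $p_t^U$ is dominated by the heat kernel of the double of $U$, which has bounded geometry and to which $\hat u$ extends evenly. By \eqref{jump}, the second term is at most $C_tm\|\nabla u\|_p^p$. Altogether,
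\[
m\sum_s|a_s|^p\le C(mj)^{p/2}\sum_s|a_s|^p+C_j\|\nabla u\|_p^p.
\]
Since $p<2$ and $m\ge2^j$, we can fix $j$ with $C(mj)^{p/2}\le m/2$. This proves \eqref{claim}.

\textbf{Step 3.} Let $u\in C_c^\infty(X)$ be arbitrary. Apply Lemma~\ref{sharp} with $M=X$, and apply \eqref{claim} to $u^\sharp$. We get $\|u\|_{L^p(\supp\chi)}\lesssim\|\nabla u\|_p$. Therefore
\[
\|\chi u\|_p+\|\nabla(\chi u)\|_p+\|\nabla((1-\chi)u)\|_p\lesssim\|\nabla u\|_p.
\]
Now \eqref{H} follows by using $W\le1$ for $\chi u$ and Step 1 for $(1-\chi)u$. For \eqref{RR} on $X$, use Lemma~\ref{local} for $\chi u$. For $(1-\chi)u$, use \eqref{transplant} with $M=X$ and $M'=M_*$, followed by Lemma~\ref{nested} and Step 1.
\end{proof}

\section{Refinement: The Critical Exponent}

Throughout this section $X$ also satisfies \eqref{D} and \eqref{P}. Then $p_t(x,y)$ is bounded above and below by expressions $c\,\mu(B(x,\sqrt t))^{-1}e^{-c'd(x,y)^2/t}$ for all $t>0$; see \cite[Chapter 5]{SC}. By \cite{AC}, $X$ satisfies \eqref{RR}, and the range $p\ge2$ was settled in the introduction. So Theorem~\ref{threshold} follows from Theorem~\ref{main} and the next lemma.

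\begin{lemma}
For $1\le p<2$ the following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{H} holds;
\item[(b)] $\fint_{B(x,r)}W\lesssim r^{-p}$ for all $x\in X$ and $r>0$;
\item[(c)] $p<p_F$.
\end{enumerate}
\end{lemma}

Condition (b) is an analogue of Aikawa's condition \cite{Ai}. To pass from it to \eqref{H} we combine an $A_1$ property, as in \cite{CF}, with the classical boxing argument \cite{Ma}.

\begin{proof}
Testing with a cut-off function gives (a)$\Rightarrow$(b). For (c)$\Rightarrow$(b) we may assume $r\ge1$. Write $W=\frac p2\int_0^\infty(1+t)^{-1-p/2}h_t\,dt$. Use $h_t\le h_1$ for $t\le1$, \eqref{codim} with $\gamma>p$ for $1\le t\le r^2$, and $h_t\le1$ for $t\ge r^2$.

Assume (b) from now on. The Gaussian upper bound gives $P_tW\lesssim(1+t)^{-p/2}$. Put $w_T(x)=\EE_x[(1+\tau)^{-p/2};\tau\le T]$. Both remaining implications rest on
\begin{equation}\label{key}
\frac1T\int_0^TP_tw_T(x)\,dt\lesssim(1+T)^{-p/2}h_{2T}(x)\qquad\forall x\in X,\ T>0.
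\end{equation}
To prove it, let $Z_t=\inf\{t'\ge0:\xi_{t+t'}\in F\}$, so that
\[
P_tw_T(x)=\EE_x[(1+Z_t)^{-p/2};Z_t\le T].
\]
As $\tau\le t+Z_t$, only paths with $\tau\le2T$ contribute to \eqref{key}. For $t<\tau$ we have $Z_t=\tau-t$, so these times contribute at most $h_{2T}(x)\int_0^T(1+t)^{-p/2}dt$ to the integral. By the strong Markov property, the times $t\ge\tau$ contribute at most $h_T(x)\int_0^T\sup P_tW\,dt$. Since $p<2$, \eqref{key} follows.

(b)$\Rightarrow$(a). If $Z_t>T\ge t$, then $\tau\le2Z_t$. Hence $P_t(W-w_T)\lesssim W$ for $t\le T$. The right side of \eqref{key} is also $\lesssim W(x)$. Taking $T=r^2$ and using the Gaussian lower bound, we obtain $\fint_BW\lesssim W(y)$ for every ball $B$ of radius $r$ and every $y\in B$. Together with (b), this gives
\begin{equation}\label{A1}
r\fint_BW\lesssim\Big(\fint_BW\Big)^{1-1/p}\lesssim W(y)^{1-1/p}\qquad\forall y\in B.
\end{equation}

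Let $O$ be a relatively compact open set with smooth boundary, and let $\sigma$ denote surface measure. The pieces have infinite volume, so each point of $O$ is the centre of a ball $B$ with $\mu(O\cap B)=\mu(B)/2$, and the radii are bounded. By \eqref{P}, such a ball of radius $r$ satisfies $\mu(B)\lesssim r\sigma(\partial O\cap B)$. Select disjoint balls $B_i$ among them, of radii $r_i$, with $O\subset\bigcup5B_i$. By \eqref{D} and \eqref{A1},
\[
\int_OW\lesssim\sum_i\sigma(\partial O\cap B_i)\,r_i\fint_{5B_i}W\lesssim\int_{\partial O}W^{1-1/p}\,d\sigma.
\]
Apply this to $O=\{|u|>\lambda\}$ for almost every $\lambda>0$. The coarea formula gives
\[
\int|u|^pW\lesssim\int|u|^{p-1}W^{1-1/p}|\nabla u|,
\]
and H\"older's inequality gives \eqref{H}.

(b)$\Rightarrow$(c). Fix $x$ and $r\ge1$. Let $\beta(y)=(1+d(x,y)/r)^{-k}$, with $k$ so large that $\int\beta\simeq\mu(B(x,r))$. Put
\[
b(t)=\frac{\int\beta h_t}{\int\beta}\le1,\qquad\Phi(T)=\int_1^Tb(t)\frac{dt}{t^{1+p/2}}.
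\]
We have $P_t\beta\gtrsim\beta$ for $t\le8r^2$, and $\int_1^Tt^{-1-p/2}h_t\,dt\lesssim w_T$. Integrating \eqref{key} against $\beta$ therefore gives
\[
\Phi(T)\lesssim T^{-p/2}b(2T)\lesssim\Phi(4T)-\Phi(T),\qquad1\le T\le8r^2,
\]
where the second inequality holds because $b$ is non-decreasing. Thus $\Phi(8r^2)\lesssim r^{-p}$, and $\Phi(T)\le4^{-\varepsilon}\Phi(4T)$ for some $\varepsilon>0$ independent of $x$, $r$ and $T$. By iteration, for $1\le t\le r^2$,
\[
t^{-p/2}b(t)\lesssim\Phi(2t)\lesssim(t/r^2)^\varepsilon r^{-p}.
\]
So \eqref{codim} holds with $\gamma=\min(2,p+2\varepsilon)>p$.
\end{proof}

We close the section with the application to products.

\begin{proof}[Proof of Corollary~\ref{products}]
For a union of holes $F'\subset F$ put $\ell_t^{F'}=\int_0^tP_{t'}\one_{F'}\,dt'$. By (B2), $\ell^F_1\gtrsim1$ on $F$. The strong Markov property at $\tau$ gives
\begin{equation}\label{occ}
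\frac{\ell_t^{F'}(y)}{\sup\ell_t^{F'}}\le h_t(y)\lesssim\ell^F_{t+1}(y).
\end{equation}

(i) By \eqref{count} and the Gaussian upper bound, $P_t\one_F\lesssim1/t$. So for $1\le\rho\le r$,
\[
\fint_{B(x,r)}h_{\rho^2}\lesssim P_{r^2}h_{\rho^2}(x)\lesssim\int_0^{\rho^2+1}P_{r^2+t}\one_F(x)\,dt\lesssim\frac{\rho^2}{r^2}.
\]
Thus $p_F=2$, and Theorem~\ref{threshold} applies.

(ii) If $d\le n-2$, then \eqref{count} holds. Let $d>n-2$ and $1\le\rho\le r$. The set $\{d(\cdot,S)\le\rho\}$ occupies a fraction $\lesssim(\rho/r)^{n-d}$ of any ball of radius $r$, and a fraction $\gtrsim(\rho/r)^{n-d}$ if the ball is centred in $S$. Since $h_{\rho^2}\lesssim e^{-cd(\cdot,S)^2/\rho^2}$, we get $p_F\ge n-d$.

On the other hand, $P_t\one_F\lesssim(1+t)^{(d-n)/2}$, so $\sup\ell^F_{\rho^2}\lesssim\rho^{2+d-n}$. On $\{d(\cdot,S)\le\rho\}$ we have $\ell^F_{\rho^2}\gtrsim\rho^{2+d-n}$, and hence $h_{\rho^2}\gtrsim1$ by \eqref{occ}. Therefore $p_F\le n-d$.

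(iii) Choose $L_j\ge10$ with $\omega(L_j)\ge j^2$. Let $I_j$ be a cube of side $R_j=jL_j^{n/2}$, and put $S^j=I_j\cap L_j\mathbb Z^n$. A ball of radius $r$ contains $O(1)$ points of $S^j$ if $r\le L_j$, and $O(j^2r^{n-2})$ points otherwise. Place $I_j$ at distance at least $10\sum_{i\le j}\#S^i$ from the earlier cubes. A ball meeting several cubes then contains at most $r$ points of $S=\bigcup_jS^j$. So $S$ has the required growth.

Let $F'$ be the union of the holes centred in $S^j$, and let $t=L_j^n$. We have $P_{t'}\one_{F'}\lesssim(1+t')^{-n/2}+L_j^{-n}$, so $\sup\ell_t^{F'}\lesssim1$ because $n\ge3$. Also $\ell^{F'}_t\gtrsim1$ on $I_j$. By \eqref{occ}, $W\gtrsim L_j^{-np/2}$ on $I_j$. Let $u=(1-\chi)\psi$, where $\psi$ is a standard cut-off function supported in $I_j$ and equal to $1$ on $\frac12I_j$. Then $u\in C_c^\infty(\Omega)$, and for $p<2$
\[
\frac{\|\nabla u\|_p^p}{\int|u|^pW}\lesssim\frac{R_j^{n-p}+R_j^nL_j^{-n}}{R_j^nL_j^{-np/2}}=j^{-p}+L_j^{-n(1-p/2)}\longrightarrow0.
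\]
Join two copies of $\R^n$ symmetrically by a cylinder at each $s\in S$. Step 1 of Section~\ref{sec4} applies unchanged, with $D$ one half of this manifold. It shows that \eqref{RR} would imply \eqref{H} for $u\in C_c^\infty(\Omega)$, which we have just disproved.
\end{proof}

\section{Reverse Riesz with One-Dimensional Ends}

It remains to prove Theorem~\ref{cyl}. The graph $S$ is infinite and connected, and it has bounded degree by (B1). For functions on $S$, norms are $\ell^q$ norms and $\nabla$ denotes differences along edges. A given gluing need not have a reflection, so we use the following necessary condition in place of Lemma~\ref{hardy}.

\begin{lemma}\label{approx}
Suppose that $M$ satisfies \eqref{RR} for some $1<p<2$. Let $f\in C_c^\infty(M)$ with $0\le f\le1$, let $T>0$, and put $g=(1+T^2\Delta)^{-1}f$. Then
\[
\|f-g\|_2^2+T^2\|\nabla g\|_2^2\lesssim T^p\|\nabla f\|_p^p.
\]
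\end{lemma}

\begin{proof}
Since $|f-e^{-r\sqrt\Delta}f|\le1$,
\[
\|f-e^{-r\sqrt\Delta}f\|_2^2\le\|f-e^{-r\sqrt\Delta}f\|_p^p\le r^p\|\Delta^{1/2}f\|_p^p\lesssim r^p\|\nabla f\|_p^p.
\]
The quantity to be estimated equals $\langle T^2\Delta(1+T^2\Delta)^{-1}f,f\rangle$. Now use the spectral theorem with $z=T\sqrt\Delta$ in
\[
\frac{z^2}{1+z^2}\lesssim\sum_{k\ge0}4^{-k}(1-e^{-2^kz})^2.
\]
The resulting series converges because $p<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyl}]
Only $1<p<2$ has to be considered. On the piece containing $s$, let $x$ be the Euclidean coordinate centred at $s$, and let $E_s$ be the part of $\Omega$ in this piece.

\textbf{Case 1: \eqref{cheeger} holds.} The pieces with $n_i\ge2$ satisfy \eqref{H}, by the previous section. On a piece with $n_i=1$ we have $W\lesssim(1+|x|)^{-p}$. The one-dimensional Hardy inequality gives
\[
\int\frac{|u|^p}{(1+|x|)^p}\lesssim\int|\nabla u|^p+\int_{|x|\le1}|u|^p,
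\]
and by (B1) the last term can be dropped if $u$ vanishes on the hole. So Lemma~\ref{cut} applies, and it suffices to show $\|a\|_p\lesssim\|\nabla f\|_p$.

By (B1), $\|\nabla a\|_p\lesssim\|\nabla f\|_p$. As in \eqref{trace}, $\|a\one_{S\setminus S_1}\|_p\lesssim\|\nabla f\|_p$. If $b$ is finitely supported in $S_1$, then \eqref{cheeger}, applied to the level sets of $|b|^p$, and H\"older's inequality give $\|b\|_p\lesssim\|\nabla b\|_p$. Taking $b=a\one_{S_1}$ completes this case.

\textbf{Case 2: \eqref{cheeger} fails.} Define
\[
\lambda(v)=\inf\big\{\|\nabla\psi\|_2^2/\|\psi\|_2^2:\ \supp\psi\subset S_1,\ 1\le\#\supp\psi\le v\big\}.
\]
Then $\lambda(v)\to0$ as $v\to\infty$. Also $\lambda(v)\ge v^{-2}$, since every point of $\supp\psi$ is within $v$ steps of a zero of $\psi$. So there are arbitrarily large $v$ with $\lambda(2v)\ge\lambda(v)/8$. Fix such a $v$, put $T=1/\lambda(v)$, and choose an admissible $\psi\ge0$ with $T\|\nabla\psi\|_2^2\le2\|\psi\|_2^2$.

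Let $Y_k=\{\psi>2^k\}$ and $\varphi_k=\min((2^{-k}\psi-1)_+,1)$. Then
\[
\sum_{k\in\mathbb Z}4^k\big(T\|\nabla\varphi_k\|_2^2+\#Y_k\big)\lesssim\|\psi\|_2^2\lesssim\sum_{k\in\mathbb Z}4^k\,\#Y_{k+1}.
\]
Hence for some $k$ the number $m=\#Y_{k+1}$ is positive and $\varphi=\varphi_k$ satisfies $T\|\nabla\varphi\|_2^2+\#\supp\varphi\lesssim m$. By H\"older's inequality,
\begin{equation}\label{small}
\|\nabla\varphi\|_p^p\lesssim T^{-p/2}m.
\end{equation}
Moreover, every $\eta$ supported in $S_1$ satisfies
\begin{equation}\label{large}
\|\varphi-\eta\|_2^2+T\|\nabla\eta\|_2^2\gtrsim m.
\end{equation}
Indeed, suppose $\|\varphi-\eta\|_2^2\le m/100$. Then $(\eta-\frac12)_+$ is supported on at most $2v$ points, and its squared norm is $\gtrsim m$ because $\varphi=1$ on $Y_{k+1}$. So $\|\nabla\eta\|_2^2\gtrsim\lambda(2v)m\ge m/(8T)$.

We transfer $\varphi$ to $M$. Take cut-off functions $\zeta_s$ with bounded gradients, equal to $1$ within distance $\Lambda+1$ of $A_s$ and vanishing beyond distance $\Lambda+2$. Then
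\[
\theta_s=(1-\chi)\one_{E_s}+\chi\,\zeta_s\Big/\sum_{s'}\zeta_{s'}
\]
is a smooth partition of unity on $M$, and $\|\nabla\sum_s\varphi(s)\theta_s\|_p\lesssim\|\nabla\varphi\|_p$. Cut $\sum_s\varphi(s)\theta_s$ off between $|x|=R$ and $|x|=2R$ on the finitely many pieces with $\varphi(s)\ne0$. These have $n_i=1$, so the $p$-th power of the gradient norm increases by $O(mR^{1-p})$. For $R$ large, \eqref{small} shows that we obtain $f\in C_c^\infty(M)$ with
\[
0\le f\le1,\qquad\|\nabla f\|_p^p\lesssim T^{-p/2}m,\qquad f=\varphi(s)\ \text{ on }E_s\cap\{4<|x|<2T\}\quad\forall s\in S.
\]

Assume \eqref{RR} and let $g$ be as in Lemma~\ref{approx}. Then
\[
\mathcal E:=\|f-g\|_2^2+T^2\|\nabla g\|_2^2\lesssim T^{p/2}m.
\]
Let $\mathcal E_s$ be the contribution of $E_s$ to $\mathcal E$, and let $\bar g(s)$ be the mean of $g$ over $E_s\cap\{4<|x|<5\}$. By (B1), $\|\nabla\bar g\|_2^2\lesssim\|\nabla g\|_2^2$. Integrating along Euclidean rays out to the region $T<|x|<2T$, we find, for $T\ge5$,
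\begin{align*}
|\bar g(s)-\varphi(s)|^2&\lesssim\int_4^{2T}\frac{d\rho}{\rho^{n_i-1}}\int_{E_s}|\nabla g|^2+T^{-n_i}\int_{E_s}|f-g|^2\\
&\lesssim\begin{cases}T^{-1}\mathcal E_s,&s\in S_1,\\ T^{-2}(\log T)\,\mathcal E_s,&s\notin S_1.\end{cases}
\end{align*}
Recall that $\varphi=0$ off $S_1$, and apply \eqref{large} to $\eta=\bar g\one_{S_1}$:
\[
m\lesssim\sum_{s\in S_1}|\bar g(s)-\varphi(s)|^2+T\|\nabla\bar g\|_2^2+T\sum_{s\notin S_1}|\bar g(s)|^2\lesssim\frac{\log T}T\,\mathcal E\lesssim\frac{\log T}{T^{1-p/2}}\,m.
\]
Since $T$ can be taken arbitrarily large, this is a contradiction.
\end{proof}

\begin{remark}
Two questions are not settled here. We do not decide the endpoint $(\mathrm{RR}_1)$ when $p_F\le1$. Also, when \eqref{H} fails, a particular gluing may still satisfy \eqref{RR}, as the trivial gluing $M=X$ shows. We classify the individual patterns only in the setting of Theorem~\ref{cyl}.
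\end{remark}

\end{document}
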